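\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Deff}[The]{Definition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Exa}[The]{Example}
\newtheorem{Cla}[The]{Claim}

\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ra}{\rightarrow}
\newcommand{\zz}{\rightsquigarrow}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\Mah}{\mathrm{Mah}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\proo}{\noindent {\bf Proof.} }
\newcommand{\ep}{\hfill $\square$\par\medskip}

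\title{\bf DECIDABILITY AND UNDECIDABILITY\\ OF THE LOCAL THEORIES OF ORDINALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ressayre introduced locally finite sentences and asked for which ordinals $\alpha$ one can decide whether such a sentence has a model of order type $\alpha$. Finkel and Ressayre gave an algorithm for $\alpha<\om^\om$. We show that the problem is $\Sigma^1_1$-hard whenever $\om^\om\le\alpha<\om_\om$. This answers the question for all ordinals below $\om_\om$, in particular for all countable ordinals and for $\om_1$. Assuming GCH, we also answer it for all cardinals. For a regular uncountable cardinal, the problem is decidable if and only if the cardinal is $n$-Mahlo for every $n$. For a singular cardinal, it is decidable if and only if the cofinality is $\om$ or is greater than $\om_\om$.
\end{abstract}

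\section{Introduction}

B\"uchi proved that the monadic second order theory of $(\om,<)$ is decidable, by reducing it to the emptiness problem for finite automata on infinite words \cite{bu62}. His method was later carried over to every countable ordinal and to $\om_1$ \cite{bs}. These theorems led to a search for richer classes of languages of infinite and transfinite words whose emptiness problem is still decidable.

Ressayre found one such class by model theoretic means \cite{ress}. A universal first order sentence is \emph{locally finite}, or \emph{local}, if in its models the closure of a set under the functions is reached in a bounded number of steps. A local $\alpha$-language consists of the words of length $\alpha$ which can be expanded to a model of a given local sentence. For $\om\le\alpha<\om^\om$ these languages include the regular ones \cite{loc}. Local $\om$-languages can be non-Borel \cite{toploc}, and they are closed neither under intersection nor under complementation \cite{cloloc}. Nevertheless their emptiness problem is decidable, because an infinite model can be obtained by stretching a finite model generated by indiscernibles.

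The \emph{local theory} $\LT(\alpha)$ of an ordinal $\alpha$ is the set of local sentences having a model of order type $\alpha$. Deciding it amounts to deciding emptiness of local $\alpha$-languages. Ressayre raised the following question (see the introduction of \cite{decloc}).
\begin{center}
\emph{For which ordinals $\alpha$ is $\LT(\alpha)$ decidable?}
\end{center}
The following results were known.
\begin{itemize}
\item Finkel and Ressayre proved that $\LT(\alpha)$ is decidable for $\alpha<\om^\om$ \cite{fr}.
\item Their stretching theorems also give decidability at cardinals which are $n$-Mahlo for every $n$ \cite{ress,fr}. The role of these cardinals was made precise by Finkel and Todorcevic \cite{ft}.
\item Finkel obtained decidability at every regular cardinal for sentences whose functions are at most unary. He also showed, from the consistency of an inaccessible cardinal, that ZFC\,+\,GCH does not determine $\LT(\om_2)$, and he gave reductions between the local theories of the $\om_n$ and of ordinals of cofinality $\om_n$ \cite{decloc}.
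\end{itemize}
To our knowledge the cases of $\om^\om$ and $\om_1$ were open, and no local theory had been proved undecidable.

We answer the question for every ordinal below $\om_\om$ and, under GCH, for every cardinal.
\begin{itemize}
\item If $\om^\om\le\alpha<\om_\om$, then $\LT(\alpha)$ is $\Sigma^1_1$-hard. Thus the theorem of Finkel and Ressayre, unlike that of B\"uchi, extends to no further countable ordinal.
\item The local theory of an uncountable strong limit cardinal of cofinality $\om$ is decidable. So the bound $\om_\om$ cannot be raised in ZFC.
\item Under GCH, the infinite cardinals with a decidable local theory are exactly those of cofinality $\om$, the singular ones of cofinality greater than $\om_\om$, and those which are $n$-Mahlo for every $n$.
\end{itemize}

The obstacle to undecidability is that a local sentence cannot use an unrestricted successor function. It may have a successor \emph{relation}, but this relation tends to disappear when one passes to a sparse submodel. We make the order type of the model force the relation to be total, by counting the alternations between two partitions into intervals.

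Counting oscillations, and the walks on ordinals used in Section 3.3, are methods developed by Todorcevic for negative partition relations \cite{tod87,walks}. The threshold $\om^\om$ also appears in Ramsey theory: Ma\v{s}ulovi\'c and \v{S}obot showed that a countable ordinal has finite big Ramsey degrees exactly when it is smaller than $\om^\om$ \cite{ms}. Such results provide one complicated colouring. Here we need finitely many universal axioms, compatible with a bound on closure, which force oscillation in \emph{every} model of the given order type.

Section 2 contains the definitions and an example used throughout. The undecidability results are proved in Section 3. Section 4 gives the decidable cases and the classification of cardinals.

\section{Definitions and examples}

\subsection{Definitions}

Signatures are finite and contain a symbol $<$. The axioms of linear order are tacitly included in all our sentences. An \emph{$\alpha$-model} is a model of order type $\alpha$. An \emph{open} formula is one without quantifiers.

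For a subset $X$ of a structure $M$, let $cl^1(X,M)$ consist of $X$, the constants, and the values of the functions at tuples from $X$. Put $cl^{n+1}(X,M)=cl^1(cl^n(X,M),M)$ and $cl(X,M)=\bigcup_n cl^n(X,M)$. We say that \emph{closure takes at most $n$ steps} in $M$ if $cl(X,M)=cl^n(X,M)$ for all $X$.

\begin{Deff}[\cite{ress}]
A sentence $\vp$ is local if it is equivalent to a universal sentence and there is an integer $n_\vp$ such that closure takes at most $n_\vp$ steps in every model of $\vp$.
\end{Deff}

In a given signature, the bound $n$ on closure is expressed by a universal sentence $\Cl_n$. It says that the value of each term of depth $n+1$ is the value of some term of depth at most $n$ in the same variables. Up to equivalence, the local sentences are therefore the sentences $\psi\wedge\Cl_n$ with $\psi$ universal. As in \cite{decloc}, they are given to algorithms in this form.

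\begin{Deff}
The local theory $\LT(\alpha)$ of an ordinal $\alpha$ is the set of sentences $\psi\wedge\Cl_n$, with $\psi$ universal, which have an $\alpha$-model.
\end{Deff}

We use three conventions when constructing local sentences.
\begin{enumerate}
\item We list universal axioms, exhibit the models we need, and bound closure in these models by some $n$. The sentence $\Cl_n$ is then understood to be added to the axioms.
\item A function is introduced with a domain and a range defined by open formulas. Outside that domain it returns its first argument.
\item If $H$ is a unary predicate, ``$H$ satisfies $\theta$'' means that the functions of $\theta$ have their arguments and values in $H$, its constants lie in $H$, and $\theta$ holds relativized to $H$. The symbols of $\theta$ other than $<$ are renamed so as to be new.
\end{enumerate}

We work in ZFC and refer to \cite{jech} for clubs, stationary sets and Fodor's lemma. The order type of $C$ is denoted by $\otp(C)$. We use the Erd\H{o}s--Rado theorem in the form $\beth_{r-1}(\mu)^+\ra(\mu^+)^r_\mu$, for $\mu$ infinite and $1\le r<\om$.

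Let $\Mah_0$ be the class of regular uncountable cardinals, and let
$$\Mah_{i+1}=\{\kappa\in\Mah_0 \mid \Mah_i\cap\kappa \mbox{ is stationary in }\kappa\}.$$
These classes decrease with $i$. A cardinal lying in all of them is \emph{weakly $\om$-Mahlo}. Starting instead from the strongly inaccessible cardinals, one obtains the $i$-Mahlo and the \emph{$\om$-Mahlo} cardinals. Under GCH every member of $\Mah_1$ is strongly inaccessible, so weakly $\om$-Mahlo cardinals are $\om$-Mahlo.

\subsection{An example}

The next sentence is a variant of the one which defines the word $abab^2ab^3\ldots$ in \cite[Section 2.2]{cloloc}. It is part of all our constructions.

\begin{Exa}\label{counter}
There is a local sentence $\Omega$, with a unary predicate $A$, whose well ordered models have order type at most $\om$, and which has an $\om$-model where $A$ is infinite.
\end{Exa}

\proo We use a function $\pi$ from the pairs $a<b$ of $A$ to the complement of $A$, and functions $\pi_1,\pi_2$ from the complement of $A$ to $A$. By convention $\pi_2(a)=a$ for $a\in A$. The axioms are:
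\begin{enumerate}
\item[(1)] $\forall ab\in A\ [a<b\ra \pi_1(\pi(a,b))=a\wedge\pi_2(\pi(a,b))=b]$,
\item[(2)] $\forall z\notin A\ [\pi_1(z)<\pi_2(z)\wedge z=\pi(\pi_1(z),\pi_2(z))]$,
\item[(3)] $\forall aa'b\in A\ [a<a'<b\ra\pi(a',b)<\pi(a,b)]$,
\item[(4)] $\forall zz'\ [\pi_2(z)<\pi_2(z')\ra z<z']$.
\end{enumerate}
To close a set one applies $\pi_1,\pi_2$ and then $\pi$. In a well ordered model, (3) shows that each element of $A$ has finitely many predecessors in $A$. By (2) and (4), every element has finitely many predecessors. For an $\om$-model, take $A$ of type $\om$ and insert just before each $b\in A$ the elements $\pi(a,b)$, in decreasing order of $a$. \ep

A \emph{counter} is an initial segment which satisfies $\Omega$, and its \emph{integers} are the elements of $A$. When the symbols of a counter are added to a model below, the other functions will be trivial on its non-integers and will not produce any. One can therefore apply $\pi_1,\pi_2$ first and $\pi$ last. We leave these two steps implicit when bounding closure.

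\section{Undecidability of local theories}

\begin{The}\label{main}
The set $\LT(\alpha)$ is $\Sigma^1_1$-hard for many-one reductions in each of the following cases:
\begin{enumerate}
\item[(a)] $\om^\om\le\alpha<\om_\om$;
\item[(b)] $\cf(\alpha)=\om_n$ for some integer $n\ge1$;
\item[(c)] $\alpha$ is a regular uncountable cardinal which is not weakly $\om$-Mahlo.
\end{enumerate}
If $\alpha\ge\om^\om$ is a recursive ordinal, then $\LT(\alpha)$ is $\Sigma^1_1$-complete.
\end{The}

Together with the decidability theorem of \cite{fr}, this gives:

\begin{Cor}
For $\alpha<\om_\om$, the local theory of $\alpha$ is decidable if and only if $\alpha<\om^\om$.
\end{Cor}

We first isolate a property of ordinals which implies hardness, and then establish it in each case.

\subsection{Oscillation and the successor relation}

A \emph{partition} of a linear order will always mean an equivalence relation whose classes are intervals.

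\begin{Deff}
Given two partitions $R,R'$, write $u\zz w$ if there is $v$ such that
$$u<v<w,\qquad uRv,\quad \neg\, uR'v,\qquad vR'w,\quad \neg\, vRw .\eqno(*)$$
A zigzag of length $n$ for $(R,R')$ is a sequence $u_0\zz u_1\zz\cdots\zz u_n$. A family of partitions oscillates if, for every $n$, some pair of its members has a zigzag of length $n$.
\end{Deff}

\begin{Deff}
A scheme consists of a local sentence $\theta$, a unary predicate $Y$, and finitely many open formulas $E_i(\bar p;u,v)$, such that in every model of $\theta$ each $E_i(\bar p;\cdot,\cdot)$ defines a partition of $Y$. A model oscillates if, for some $i$, the family of partitions defined by $E_i$ oscillates.

An ordinal $\alpha\ge\om^2$ is oscillating if some scheme has an $\alpha$-model and all its $\alpha$-models oscillate.
\end{Deff}

\begin{Lem}\label{count}
If $\alpha$ is oscillating, then $\LT(\alpha)$ is $\Sigma^1_1$-hard.
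\end{Lem}

\proo Harel proved that the following problem is $\Sigma^1_1$-complete \cite{har}: given a finite set $T$ of Wang tiles and $\tau_0\in T$, is there a tiling of $\om\times\om$ in which $\tau_0$ occurs infinitely often in the first column?

Fix a scheme $(\theta,Y,(E_i))$ witnessing that $\alpha$ is oscillating. We associate with $(T,\tau_0)$ the conjunction $\vp$ of the following axioms.
\begin{enumerate}
\item[(1)] $W$ is a counter with set of integers $N$. The constant $0$ is the least element of $N$. The complement $V$ of $W$ satisfies $\theta$.
\item[(2)] $S$ is a binary relation on $N$. If $S(m,m')$, then $m<m'$ and no element of $N$ lies strictly between $m$ and $m'$.
\item[(3)] For $\bar p,\bar q$ in $V$ and $u,w\in Y$, we have $c_i(\bar p,\bar q,u,w)\in N$ and $c_i(\bar p,\bar q,u,u)=0$.
\item[(4)] If $u_0,u,v,w\in Y$, $u_0\le u$, and $(*)$ holds for $R=E_i(\bar p;\cdot,\cdot)$ and $R'=E_i(\bar q;\cdot,\cdot)$, then
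$$S\bigl(c_i(\bar p,\bar q,u_0,u),\,c_i(\bar p,\bar q,u_0,w)\bigr).$$
\item[(5)] Each pair in $N^2$ satisfies exactly one of the predicates $P_\tau$, $\tau\in T$. If $S(m,m')$, then the tiles at $(m,l)$ and $(m',l)$ match horizontally, and those at $(l,m)$ and $(l,m')$ match vertically.
\item[(6)] The function $h:N\ra N$ satisfies $m\le h(m)$ and $P_{\tau_0}(0,h(m))$.
\end{enumerate}

Suppose that $\vp$ has an $\alpha$-model. Since $W$ has type at most $\om$ and $\alpha\ge\om^2$, the set $V$ is an $\alpha$-model of $\theta$. So it contains zigzags $u_0\zz\cdots\zz u_n$ of every length. By (3) and (4), the corresponding elements $c_i(\bar p,\bar q,u_0,u_j)$, $j\le n$, form an $S$-chain starting at $0$. It follows from (2) that $N$ has type $\om$ and that $S$ is its whole successor relation. Then (5) and (6) describe a tiling of the required kind.

Conversely, suppose that such a tiling exists. Take an $\om$-model $W$ of $\Omega$, followed by an $\alpha$-model $V$ of $\theta$. The order type is $\om+\alpha=\alpha$. Identify $N$ with $\om$, let $S$ be the successor relation, and interpret the $P_\tau$ by the tiling. Let $h(m)$ be the least $l\ge m$ such that $P_{\tau_0}(0,l)$.

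To define $c_i$, let $R,R'$ be as in (4), and write $[u]$ for the $R$-class of $u$. Let $o(u_0,u)$ be the order type of the set of $R$-classes $K$ such that $[u_0]\le K<[u]$ and $K$ is not contained in an $R'$-class. Write $o(u_0,u)=\om\cdot\beta+m$ with $m<\om$, and put $c_i(\bar p,\bar q,u_0,u)=m$. Clearly (3) holds.

Assume $u_0\le u$ and $(*)$. The class $[u]$ contains $u$ and $v$, so it is not contained in an $R'$-class, and $[u]<[w]$. Every $R$-class strictly between $[u]$ and $[w]$ lies between $v$ and $w$, hence inside one $R'$-class. Therefore $o(u_0,w)=o(u_0,u)+1$, which proves (4).

To close a set in this model, one closes its part in $V$, adds $0$ and the values of the $c_i$, and then applies the idempotent function $h$. The number of steps does not depend on $T$. So $\vp$, with its closure axiom, is computable from $(T,\tau_0)$. \ep

\subsection{Ordinals below $\om_\om$}

\begin{Lem}\label{theta1}
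There is a scheme $\theta_1$ which has an $\alpha$-model whenever $\om^\om\le\alpha\le\om_1$, and all of whose well ordered models of type at least $\om^\om$ oscillate.
\end{Lem}

\proo The axioms of $\theta_1$ are as follows.
\begin{enumerate}
\item[(1)] $W$ is a counter whose set of integers is the disjoint union of $Y$ and $Q$. The complement of $W$ is $X$.
\item[(2)] The function $I:X\ra X$ is nondecreasing, $I(x)\le x$, and $I(I(x))=I(x)$. We call the fibres of $I$ \emph{blocks} and its fixed points \emph{heads}.
\item[(3)] For heads $x<y$, the element $g(x,y)$ is in the block of $y$. For heads $x<x'<y$, we have $g(x,y)<g(x',y)$.
\item[(4)] $f$ maps $X\times Y$ to $Q$, and each function $f_x=f(x,\cdot)$ is nondecreasing.
\item[(5)] For $x<y$ in the same block, $p=p(x,y)$ and $d=d(x,y)$ are in $Y$, and $j=j(x,y)$ is in that block. For all $m,m'\in Y$:
\begin{enumerate}
\item[(a)] $m\le p\leftrightarrow m<d$,
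\item[(b)] $[m\le p\ra f_x(m)=f_y(m)]\ \wedge\ f_y(d)<f_x(d)$,
\item[(c)] $f_x(m)<f_x(p)\ra f_j(m')=f_x(\min(m',p))$.
\end{enumerate}
\end{enumerate}
The only formula of the scheme is $E(x;u,v)$: $f(x,u)=f(x,v)$.

By (2), the blocks are intervals whose first elements are the heads. By (5a) and (5b), the functions $f_x$ and $f_y$ first differ at $d$, the point preceding $d$ is $p$, and $x\mapsto f_x$ is strictly decreasing on each block for the lexicographic order. Axiom (5c) says that the truncation of $f_x$ at $p$ is also represented in the block, unless it is constant.

\medskip\noindent{\bf Construction of models.}
Take $W$ of type $\om$ with $Y$ and $Q$ infinite, and identify each of $Y,Q$ with $\om$. For countable $\alpha$, let $X$ be a single block of type $\alpha$. For $\alpha=\om_1$, let $X$ be the sum of blocks $B_\xi$ of type $\xi+1$, for $\xi<\om_1$. At the heads of $B_\eta$ and $B_\xi$, with $\eta<\xi$, the value of $g$ is the element of index $\eta$ in $B_\xi$.

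For each block $B$ choose an injection $e:B\ra\om$. For $x\in B$ put
$$G(x)=\{\min e([x,z])\mid z\in B,\ z\ge x\},\qquad f_x(m)=|G(x)\cap[0,m)|.$$
The set $G(x)$ is finite, with greatest element $e(x)$.

Let $x<y$ and $m=\min e([x,y))$. Then $m\in G(x)\setminus G(y)$, and the two sets agree below $m$. So (5a) and (5b) hold with $p(x,y)=m$ and $d(x,y)=m+1$.

The set $G(x)\cap[0,m)$ is the longest common initial segment of $G(x)$ and $G(y)$. If it is empty, put $j(x,y)=x$; the premise of (5c) is then false. Otherwise its greatest element is $e(z)$ for some $z\ge x$ with $e(z)=\min e([x,z])$. Then $G(z)=G(x)\cap[0,m)$, and (5c) holds with $j(x,y)=z$.

In a tree, the meets of pairs from a given set form a set closed under meets. Hence one application of $j$ suffices to close under $j$. A set is thus closed by applying in turn $I$, $g$, $j$, then $p$ and $d$, and finally $f$.

\medskip\noindent{\bf Oscillation.}
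Consider any well ordered model of $\theta_1$ of type at least $\om^\om$. If every block had type at most $\om^k$, then by (3) the heads would have type at most $\om^k+1$. The model would then have type at most $\om+\om^k\cdot(\om^k+1)<\om^\om$. So, given $n$, there is a block $B$ of type greater than $\om^{n+1}$. We identify $B$ with its order type.

The sets $Y$ and $Q$ have type at most $\om$. As there is an infinite lexicographically decreasing sequence of functions from $Y$ to $Q$, the set $Y$ is infinite. We identify it with $\om$.

Let $\gamma\le\om^{n+1}$ be a limit ordinal. For each $m$, the value $f_\xi(m)$ is eventually constant as $\xi$ tends to $\gamma$. Indeed, once the values below $m$ have stabilized, $f_\xi(m)$ is nonincreasing in $\xi$. Call the eventual value $F_\gamma(m)$. The function $F_\gamma$ is nondecreasing. Weak lexicographic inequalities pass to pointwise limits, so
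$$f_\gamma\le_\lex F_\gamma\le_\lex f_{\xi+1}<_\lex f_\xi\qquad(\xi<\gamma).\eqno(**)$$

\begin{Cla}\label{cla1}
The function $F_\gamma$ is eventually constant.
\end{Cla}

\proo Suppose not, and let $m$ be any point such that $F_\gamma$ is not constant on $[0,m]$. Choose $\xi<\gamma$ such that $f_\xi$ agrees with $F_\gamma$ on $[0,m]$. By $(**)$ these two functions first differ at some point $p+1$, with $p\ge m$. Choose $\eta\in(\xi,\gamma)$ such that $f_\eta$ agrees with $F_\gamma$ on $[0,p+1]$. Then $p(\xi,\eta)=p$. By (5c), the function $m'\mapsto F_\gamma(\min(m',p))$ equals $f_{z_p}$ for some $z_p\in B$.

This happens for arbitrarily large $p$. If $F_\gamma(p)<F_\gamma(p')$ for two such points, then $f_{z_p}<_\lex f_{z_{p'}}$, so $z_{p'}<z_p$. We obtain an infinite decreasing sequence in $B$, which is impossible. \ep

\begin{Cla}\label{cla2}
Let $\gamma\le\om^{n+1}$ be a nonzero multiple of $\om^{k+1}$, where $k\ge1$, and let $m<\om$. There is a nonzero multiple $\gamma'<\gamma$ of $\om^k$ such that $F_{\gamma'}\ne F_\gamma$ and the two functions agree on $[0,m]$.
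\end{Cla}

\proo Choose $\xi<\gamma$ such that all $f_\eta$ with $\xi\le\eta<\gamma$ agree with $F_\gamma$ on $[0,m]$. Take a multiple $\gamma'$ of $\om^k$ in $(\xi,\gamma)$. Then $F_{\gamma'}$ agrees with $F_\gamma$ on $[0,m]$, and $F_\gamma<_\lex f_{\gamma'}\le_\lex F_{\gamma'}$ by $(**)$. \ep

We now build a zigzag in $n$ rounds. At the start of each round we have ordinals $\beta,\gamma$ and a point $u$ such that $F_\beta$ and $F_\gamma$ are constant from $u$ on. Initially $\beta=\gamma=\om^{n+1}$, and $u=u_0$ is given by Claim \ref{cla1}.

Apply Claim \ref{cla2} to $\gamma$ and $u$ to obtain $\gamma'$. Choose $v>u$ from which $F_{\gamma'}$ is constant. Since $F_{\gamma'}\neq F_\gamma$, we have $F_{\gamma'}(u)<F_{\gamma'}(v)$. Next apply Claim \ref{cla2} to $\beta$ and $v$ to obtain $\beta'$, and choose $w>v$ from which $F_{\beta'}$ is constant. Then
$$F_{\beta'}(u)=F_{\beta'}(v)<F_{\beta'}(w),\qquad F_{\gamma'}(u)<F_{\gamma'}(v)=F_{\gamma'}(w).$$
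The next round starts from $\beta',\gamma',w$. Later rounds do not alter the values on $[0,w]$.

After $n$ rounds we have points $u_0<\cdots<u_n$ and two limit ordinals $\beta,\gamma$. Choose $x,y\in B$ such that $f_x$ and $f_y$ agree on $[0,u_n]$ with $F_\beta$ and $F_\gamma$ respectively. Then $u_0,\ldots,u_n$ is a zigzag for the partitions defined by $x$ and $y$. This proves Lemma \ref{theta1}. \ep

The passage to higher cardinalities uses counting arguments of the kind found in \cite{decloc}.

\begin{Lem}\label{small}
The ordinals in cases (a) and (b) of Theorem \ref{main} are oscillating.
\end{Lem}

\proo Lemma \ref{theta1} covers the countable ones.

For each $n\ge1$ there is a scheme $\theta_n$ which has an $\om_n$-model and whose well ordered models of cardinality at least $\aleph_n$ oscillate. We already have $\theta_1$. Let $\theta_{n+1}$ say that an initial segment $H$ satisfies $\theta_n$, and that a function $e(z,z')\in H$, defined for $z<z'$ outside $H$, is injective in $z$. It has a model of type $\om_n+\om_{n+1}=\om_{n+1}$. In a well ordered model of cardinality at least $\aleph_{n+1}$, either $H$ has cardinality at least $\aleph_{n+1}$, or some element has $\aleph_n$ predecessors outside $H$. In both cases $|H|\ge\aleph_n$, so $H$ oscillates.

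Suppose that $|\alpha|=\aleph_n$ with $n\ge 1$. Take the sentence saying that $H$ satisfies $\theta_n$ and that a function $e$ maps the complement of $H$ injectively into $H$. It has an $\alpha$-model with $H=\om_n$, and $|H|=\aleph_n$ in all its $\alpha$-models.

Suppose that $\cf(\alpha)=\om_n$. Replace injectivity by the condition $x<e(x)$. There is an $\alpha$-model in which $H$ is a cofinal set of type $\om_n$. In every $\alpha$-model $H$ is cofinal, so $|H|\ge\aleph_n$.

In each construction, closure consists of one application of $e$ followed by closure in $H$. The formulas of the scheme are those of $\theta_n$, with the one-class partition assigned to parameters not all in $H$. \ep

\subsection{Regular cardinals}

Let $R$ be a partition of an ordinal. A limit ordinal $\gamma$ in its domain is a \emph{limit of $R$} if no interval $[u,\gamma)$ with $u<\gamma$ is contained in one class. We write $\Lim(R)$ for the set of these limits, and $\Lim(\cF)=\bigcup_{R\in\cF}\Lim(R)$. A limit of $R$ is not $R$-equivalent to any smaller ordinal.

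The next lemma adapts Todorcevic's oscillation argument for sequences of clubs \cite[Chapter 8]{walks} to arbitrary partitions.

\begin{Lem}\label{dich}
Let $\delta$ be regular and uncountable, and let $\cF$ be a family of partitions of $\delta$ such that $\Lim(\cF)$ is stationary. Then either $\cF$ oscillates, or there is a club $K\subseteq\delta$ such that for every $\gamma<\delta$ some $R\in\cF$ satisfies $K\cap\gamma\subseteq\Lim(R)$.
\end{Lem}

\proo Assume that there is no such club. Call $\cG\subseteq\cF$ \emph{large} if $\Lim(\cG)$ is stationary. Call it \emph{free at $u$} if $\{R\in\cG\mid uRv\}$ is large for every $v>u$. A family free at $u$ is also free at every greater point.

We first show that every large family $\cG$ is free at some point. Otherwise choose, for each $u$, a point $v(u)>u$ and a club $K_u$ disjoint from $\Lim(\{R\in\cG\mid uRv(u)\})$. Let $K$ be the club of limit ordinals $\gamma$ such that $\gamma\in K_u$ and $v(u)<\gamma$ for all $u<\gamma$. If $R\in\cG$ and $\gamma\in K\cap\Lim(R)$, then $\neg\,uRv(u)$ for all $u<\gamma$. Hence $K\cap\gamma\subseteq\Lim(R)$. Since $\cG$ is large, such $\gamma$ are unbounded in $\delta$, contrary to our assumption.

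Next let $\cG$ be large and $u<\delta$. For each $\gamma\in\Lim(\cG)$ above $u$, choose $R_\gamma\in\cG$ having $\gamma$ as a limit, and $v_\gamma\in(u,\gamma)$ with $\neg\,uR_\gamma v_\gamma$. By Fodor's lemma there is $v>u$ such that $\cG'=\{R\in\cG\mid\neg\,uRv\}$ is large. Keeping $\cG'$ fixed and increasing $v$, we obtain:
\begin{quote}
$(\dagger)$ If $\cG$ is large and $u<\delta$, there are $v>u$ and $\cG'\subseteq\cG$ such that $\cG'$ is free at $v$ and $\neg\,uRv$ for all $R\in\cG'$.
\end{quote}

Now suppose that $\cG$ is free at $u$ and that $\cH$ is large. Apply $(\dagger)$ to $\cH$ and $u$, obtaining $v$ and $\cH'$. Apply it again to the large family $\{R\in\cG\mid uRv\}$ and $v$, obtaining $w$ and $\cG'$. Put $\cH''=\{R'\in\cH'\mid vR'w\}$. Then $\cG'$ is free at $w$, the family $\cH''$ is large, and $(*)$ holds for all $R\in\cG'$ and $R'\in\cH''$.

Starting from $\cG=\cH=\cF$ and repeating this step $n$ times gives a zigzag of length $n$. \ep

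\begin{Lem}\label{reg}
Every regular cardinal $\lambda\ge\om_2$ which is not weakly $\om$-Mahlo is oscillating.
\end{Lem}

\proo Let $n$ be such that $\lambda\in\Mah_n\setminus\Mah_{n+1}$. We use unary predicates $Y,N_0,\ldots,N_n$ and the sets of parameter tuples
$$\Par_{n+1}=\{\emptyset\},\qquad \Par_i=\Par_{i+1}\times Y\times N_i\times Y\quad(i\le n).$$
Let $E_{n+1}(u,v)$ be the formula $u=v$. For $i\le n$ we take a relation symbol $E_i(\bar p;u,v)$, where $\bar p$ has the length of the tuples in $\Par_i$. In the following axioms, $u,v,w,w',x,y$ range over $Y$.
\begin{enumerate}
\item[(1)] $W$ is a counter whose set of integers is the disjoint union of $N_0,\ldots,N_n$. The set $Y$ is contained in the complement $X$ of $W$. The function $e:X\ra Y$ satisfies $z\le e(z)$.
\item[(2)] Each $E_i(\bar p;\cdot,\cdot)$ is a partition of $Y$.
\item[(3)] For $i\le n$, the function $s_i$ maps $\Par_{i+1}\times Y^3$ to $N_i$. Suppose that $\bar p\in\Par_{i+1}$, $u\le v<w\le x<y$, and
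$$\neg E_{i+1}(\bar p;v,w),\qquad \neg E_{i+1}(\bar p;x,y),\qquad k=s_i(\bar p,x,v,w)\le s_i(\bar p,x,u,w).$$
Then $\neg E_i(\bar p,x,k,u;v,w)$.
\item[(4)] The function $b$ maps $\Par_0\times Y^2$ to $X$, and $b(\bar p,v,w)\le v$. If $\bar p\in\Par_0$, $u<v$, $w<w'$, $\neg E_0(\bar p;u,v)$ and $\neg E_0(\bar p;w,w')$, then $b(\bar p,v,w)<b(\bar p,v,w')$.
\end{enumerate}
Axiom (3) will pass limits from the partitions of level $i+1$ down to those of level $i$. Axiom (4) bounds the order type of the set of classes of a partition of level $0$.

\medskip\noindent{\bf Construction of a $\lambda$-model.}
Choose a club $D\subseteq\lambda$ of infinite ordinals which is disjoint from $\Mah_n$. Call a set $C\subseteq D$ \emph{closed} if it contains its limit points below $\sup C$. Let $\cC_0$ consist of the empty set and the closed sets $C$ with $\otp(C)\le\min C$. Let $\cC_{i+1}$ consist of the closed sets $C$ such that no member of $C\cap\Mah_i$ is a limit point of $C$.

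We have $D\in\cC_{n+1}$. Also $\cC_0\subseteq\cC_i$ for all $i$, because the limit points of a member of $\cC_0$ are singular.

For $C\in\cC_{i+1}$ and $\gamma\in C$, we choose a cofinal subset $C[\gamma]$ of $C\cap\gamma$ which belongs to $\cC_i$. (The dependence on $i$ is not shown.) If $C\cap\gamma$ is empty or has a greatest element, take the empty set or the singleton of that element. Otherwise $C\cap\gamma$ is club in $\gamma$, and $\gamma>\om$. If $\gamma$ is singular, take a club subset of type $\cf(\gamma)$ lying above $\cf(\gamma)$. If $\gamma$ is regular, then $\gamma\in\Mah_0\setminus\Mah_i$. So $i\ge1$, and we take a club subset disjoint from $\Mah_{i-1}$.

Let $W$ have type $\om$ with every $N_i$ infinite, and identify each $N_i$ with $\om$. Let
$$X=\{(v,\xi)\mid v\in D,\ \xi\le v\},$$
ordered lexicographically. The model has order type $\lambda$. Put $Y=\{(v,v)\mid v\in D\}$ and $e(v,\xi)=(v,v)$. We identify $Y$ with $D$.

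We shall attach a set $C_{\bar p}\in\cC_i$ to each $\bar p\in\Par_i$, and declare, for $u\le v$,
$$E_i(\bar p;u,v)\quad\mbox{if and only if}\quad C_{\bar p}\cap(u,v]=\emptyset.$$
Tuples outside $\Par_i$ get the one-class partition. We start with $C_\emptyset=D$, which does give equality on $Y$.

Suppose that $C=C_{\bar p}$ is defined for some $\bar p\in\Par_{i+1}$. Let $u\le x$ be in $D$, and assume that $C$ has an element greater than $x$. We walk down towards $u$ inside $C$. Let $\gamma_0(u)$ be the least element of $C$ greater than $x$. Let $\gamma_{k+1}(u)$ be the least element of $C[\gamma_k(u)]$ greater than $u$, as long as there is one. This sequence decreases, so it is finite. Since $C[\gamma]$ is cofinal in $C\cap\gamma$, its last term is the least element of $C$ greater than $u$.

Put $C_{\bar p,x,k,u}=C[\gamma_k(u)]$ whenever $\gamma_k(u)$ is defined. If $v<w\le x$ and $C$ meets $(v,w]$, let $s_i(\bar p,x,v,w)$ be the greatest $k$ such that $\gamma_k(v)>w$. In all remaining cases the set is empty and the value of $s_i$ is $0$.

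Assume the premises of (3). The walks are defined because $C$ meets $(x,y]$. The walk towards $v$ ends in $(v,w]$, so $\gamma_{k+1}(v)$ exists and belongs to $C[\gamma_k(v)]\cap(v,w]$. Since $k\le s_i(\bar p,x,u,w)$, we have $\gamma_j(u)>w$ for all $j\le k$. By induction on $j$, this gives $\gamma_j(u)=\gamma_j(v)$ for $j\le k$. Hence $C_{\bar p,x,k,u}$ meets $(v,w]$, as (3) requires.

For $\bar p\in\Par_0$, put
$$b(\bar p,v,w)=\bigl(v,\ \min(v,\otp(C_{\bar p}\cap[0,w]))\bigr).$$
Under the premises of (4) we have $\otp(C_{\bar p})\le\min C_{\bar p}\le v$, and $C_{\bar p}$ meets $(w,w']$. So (4) holds.

A set is closed by applying $e,s_n,s_{n-1},\ldots,s_0,b$ in this order. Indeed, the arguments of $s_i$ lie in $Y$ and in the $N_j$ with $j>i$, and $e(b(\bar p,v,w))=v$.

\medskip\noindent{\bf Oscillation.}
Consider any $\lambda$-model of (1)--(4). The set $Y$ is cofinal, so it has type $\lambda$, and we now identify it with $\lambda$. For $v\in Y$, let $h(v)<\lambda$ be the order type of the set of all elements $z\le v$ of the model. Let $\cF_i$ be the family of partitions $E_i(\bar p;\cdot,\cdot)$ with $\bar p\in\Par_i$.

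\begin{Cla}\label{cla3}
Let $i\le n$, $R\in\cF_{i+1}$, $x<y$ and $\neg\,xRy$. If $\gamma\le x$ is a limit of $R$ of uncountable cofinality, then $\gamma\in\Lim(\cF_i)$.
\end{Cla}

\proo Let $\bar p$ define $R$. For $k\in N_i$, let $U_k$ be the set of $v<\gamma$ for which some $w\in(v,\gamma)$ satisfies $\neg\,vRw$ and $s_i(\bar p,x,v,w)=k$. These sets cover $\gamma$. As $N_i$ has type at most $\om$, there is a least $k$ such that $U_k$ is unbounded in $\gamma$. There is also $u<\gamma$ above all $U_j$ with $j<k$.

Let $v\in U_k$ with $v\ge u$, and let $w$ be a witness. Then $\neg\,uRw$, so $s_i(\bar p,x,u,w)\ge k$ by the choice of $u$. By (3), the partition with parameters $(\bar p,x,k,u)$ separates $v$ from $w$. Since $v$ can be taken arbitrarily large below $\gamma$, this partition has $\gamma$ as a limit. \ep

\begin{Cla}\label{cla4}
Let $i\le n$ and $\delta\in\Mah_i$, with $\om_2\le\delta\le\lambda$. Suppose that $h(v)<\delta$ for all $v<\delta$, and that $\Lim(\cF_i)\cap\delta$ is stationary in $\delta$. Then one of $\cF_0,\ldots,\cF_i$ oscillates.
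\end{Cla}

\proo We argue by induction on $i$. Suppose that $\cF_i$ does not oscillate. Let $K\subseteq\delta$ be the club given by Lemma \ref{dich} for the restrictions to $\delta$ of the members of $\cF_i$.

If $i=0$, let $v=\min K$, and choose $\gamma\in(v,\delta)$ with $\otp(K\cap\gamma)>h(v)$. Let $\bar p\in\Par_0$ define a partition $R$ with $K\cap\gamma\subseteq\Lim(R)$. Then $\neg\,0Rv$, and the elements of $K\cap\gamma$ are pairwise inequivalent. By (4), the map $w\mapsto b(\bar p,v,w)$ is strictly increasing from $K\cap\gamma$ into a set of type $h(v)$. This is impossible.

If $i>0$, the set $\Mah_{i-1}\cap\delta$ is stationary. So it contains a limit point $\delta'\ge\om_2$ of $K$ such that $h(v)<\delta'$ for all $v<\delta'$. Choose $y\in K$ above $\delta'$, and $R\in\cF_i$ with $K\cap(y+1)\subseteq\Lim(R)$. Then $\neg\,\delta'Ry$. By Claim \ref{cla3}, every member of $K\cap\delta'$ of uncountable cofinality belongs to $\Lim(\cF_{i-1})$. These ordinals form a stationary subset of $\delta'$, because $\delta'\ge\om_2$ is regular. So the induction hypothesis applies to $\delta'$. \ep

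Finally, Claim \ref{cla3} applied to equality shows that $\Lim(\cF_n)$ contains every ordinal below $\lambda$ of uncountable cofinality. Claim \ref{cla4}, with $i=n$ and $\delta=\lambda$, then shows that the model oscillates. This proves Lemma \ref{reg}. \ep

\noindent{\bf Proof of Theorem \ref{main}.} Hardness follows from Lemmas \ref{count}, \ref{small} and \ref{reg}; the cardinal $\om_1$ falls under case (a). If $\alpha$ is infinite and recursive, fix a recursive ordering of $\om$ of type $\alpha$. The existence of an expansion of this ordering which satisfies a given sentence is a $\Sigma^1_1$ condition. \ep

\section{Decidability of local theories}

We now show that decidability reappears at singular strong limit cardinals.

\begin{The}\label{sing}
Let $\kappa$ be a singular strong limit cardinal. If $\cf(\kappa)=\om$, or if $\cf(\kappa)>\beth_\om$, then $\LT(\kappa)$ is decidable. Within each of these two cases, $\LT(\kappa)$ does not depend on $\kappa$.
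\end{The}

We use the stretching method of \cite{ress,fr}, with indiscernibles indexed by a partitioned linear order. Put $\lambda=\cf(\kappa)$, and fix an increasing sequence $(\kappa_\xi)_{\xi<\lambda}$ of infinite cardinals with supremum $\kappa$.

Let $\vp$ be a local sentence. Let $k\ge1$ bound the number of variables in a term of depth at most $n_\vp$. Let $q\ge2$ bound the arities of the symbols and the number of variables of $\vp$, and put $r=(q+2)k$. A \emph{short term} is a term of depth at most $n_\vp$, written with a list of between $1$ and $k$ variables, some of which may not occur in it. There are finitely many short terms, and we apply them only to increasing tuples. In a model of $\vp$ generated by a nonempty set $J$, every element is the value of a short term at a tuple from $J$.

Let $\equiv$ be a partition of a linear order $J$. Two increasing tuples of equal length have the same \emph{pattern} if $x_i\equiv x_j\leftrightarrow y_i\equiv y_j$ for all $i,j$. We write $\bar x\ll\bar y$ if every class meeting $\bar x$ precedes every class meeting $\bar y$.

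\begin{Deff}
A partitioned subset $J$ of a model of $\vp$ is indiscernible if any two increasing tuples from $J$ of length at most $r$ which have the same pattern satisfy the same open formulas. A template is a model of $\vp$ generated by an indiscernible set with $r$ classes of $r$ elements each.
\end{Deff}

A template can be stretched along any nonempty partitioned linear order $J$, giving a model $M(J)$. Its elements are named by the expressions $t(\bar x)$, with $t$ short and $\bar x$ from $J$. To evaluate equality, a relation, or the graph of a function at such expressions, one replaces the indices by a tuple of generators of the template with the same pattern. Indiscernibility makes the answer independent of this choice.

The verifications that equality is a congruence, that the functions are total and single valued, and that $\vp$ holds each involve at most $q+2$ expressions. They thus involve at most $r$ indices, and can be made in the template. So $M(J)$ is a model of $\vp$ generated by $J$, and the tuples from $J$ of length at most $r$ have the open types prescribed by the template.

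We consider the following conditions on an indiscernible set, for all short terms $s,t$.
\begin{enumerate}
\item[(M1)] If $x_i\le y_i$ and $x_i\equiv y_i$ for all $i$, then $t(\bar x)\le t(\bar y)$.
\item[(M2)] If $\bar u\ll\bar v\ll\bar w$, and $\bar v,\bar w$ have the same pattern, then $t(\bar u,\bar v)\le t(\bar u,\bar w)$. Here $\bar u$ may be empty.
\item[(M3)] If $\bar x,\bar y$ have the same pattern and $x_i\le y_i$ for all $i$, then $t(\bar x)\le t(\bar y)$.
\item[(B)] Suppose that $x_i\equiv y_i$ for all $i$, and that $x_i=y_i$ unless $\bar z\ll x_i$. If $t(\bar x)<s(\bar z)$, then $t(\bar x)=t(\bar y)$.
\end{enumerate}
Each condition involves at most $3k\le r$ indices, so it passes from a template to its stretchings. Call a template \emph{suitable} if it satisfies (M1), (M2) and (B) when $\lambda=\om$, and if it satisfies (M3) and (B) when $\lambda>\beth_\om$.

\begin{Lem}\label{suff}
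If $\vp$ has a suitable template, then it has a $\kappa$-model.
\end{Lem}

\proo Stretch the template along $J=\sum_{\xi<\lambda}\kappa_\xi$, the classes being the summands. The model $M(J)$ has cardinality $\kappa$. By (B), an element $t(\bar x)<s(\bar z)$ is determined by $t$, by the coordinates of $\bar x$ lying in classes up to the last class of $\bar z$, and by the classes of its other coordinates. So every element has fewer than $\kappa$ predecessors. It remains to show that $M(J)$ is well ordered.

Suppose that there is an infinite decreasing sequence. Passing to a subsequence, we may write it as $t(\bar x^0)>t(\bar x^1)>\cdots$, where the tuples have the same pattern and each coordinate is nondecreasing. When $\lambda>\beth_\om$, this contradicts (M3).

When $\lambda=\om$, we may also assume that the class of each coordinate is constant or tends to infinity. Write $\bar x^j=(\bar u^j,\bar v^j)$ accordingly. For large $j$ we have $\bar v^0\ll\bar v^j$. Then (M1) and (M2) give
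$$t(\bar u^0,\bar v^0)\le t(\bar u^j,\bar v^0)\le t(\bar u^j,\bar v^j),$$
again a contradiction. \ep

For the converse we need a form of the canonization lemma of Erd\H{o}s, Hajnal and Rado \cite{ehr}. We include its proof.

\begin{Lem}\label{canon}
Colour the increasing tuples from $\kappa$ of length at most $r$ with at most $\lambda$ colours. There are sets $A_\xi\subseteq\kappa$, for $\xi<\lambda$, with $|A_\xi|>\kappa_\xi$ and $A_\eta<A_\xi$ for $\eta<\xi$, such that the colour of a tuple from their union depends only on the sequence of indices of the sets containing its coordinates.
\end{Lem}

\proo Choose successive bounded intervals $B^0_\xi$ of $\kappa$. Put $\nu_\xi=\lambda+\kappa_\xi+|\bigcup_{\eta<\xi}B^0_\eta|$. We take $B^0_\xi$ so large that $r$ successive applications of the Erd\H{o}s--Rado theorem, with exponent $r$ and $2^{\nu_\xi}$ colours, leave more than $\nu_\xi$ points. This is possible because $\kappa$ is a strong limit.

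For $j=1,\ldots,r$ in turn, we choose sets $B^j_\xi\subseteq B^{j-1}_\xi$ without greatest element. At stage $j$, the \emph{parameters} for $\xi$ are the elements of $\bigcup_{\eta<\xi}B^0_\eta$ and the first $r$ elements of each $B^i_\eta$ with $1\le i<j$ and $\eta>\xi$. There are at most $\nu_\xi$ of them. So one application of the Erd\H{o}s--Rado theorem ensures that the colour of a tuple made of given parameters and of $m$ elements of $B^j_\xi$ does not depend on the choice of these $m$ elements.

Put $A_\xi=B^r_\xi$. Split a tuple from the union into groups according to their indices. Replace the last group by the first elements of the corresponding $B^1_\xi$, the preceding group by the first elements of the corresponding $B^2_\xi$, and so on. No replacement changes the colour, and the final tuple depends only on the sequence of indices. \ep

\begin{Lem}\label{nec}
If $\vp$ has a $\kappa$-model, then it has a suitable template.
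\end{Lem}

\proo Take a model with ordered universe $\kappa$. Since $\vp$ is local, tuples of length at most $r$ have finitely many open types. Colour $\bar z$ by its open type together with, for each short term $s$ applicable to $\bar z$, the least $\eta$ such that $s(\bar z)<\kappa_\eta$. Let the sets $A_\xi$ be given by Lemma \ref{canon}. They will be our classes.

For each $\eta<\lambda$ there are fewer than $\lambda$ sequences of at most $r$ indices not exceeding $\eta$. So the values of short terms on $\bigcup_{\eta'\le\eta}A_{\eta'}$ are bounded in $\kappa$. We can therefore choose a cofinal set $I\subseteq\lambda$ such that, for $\xi\in I$, we have $s(\bar z)<\kappa_\xi$ whenever $\bar z$ comes from sets $A_\eta$ with $\eta\in I\cap\xi$.

We check (B) on $\bigcup_{\xi\in I}A_\xi$. Suppose first that $\bar x$ and $\bar y$ differ in just one coordinate, lying in $A_\xi$, and that $t(\bar x)\ne t(\bar y)$. Move the other coordinates in $A_\xi$ so as to leave $\kappa_\xi$ possible positions for this one. Open types depend only on sequences of indices. So these positions give $\kappa_\xi$ distinct values of $t$, all below $s(\bar z)<\kappa_\xi$, which is impossible. In general, one passes from each of $\bar x,\bar y$ to their coordinatewise maximum by changing one coordinate at a time, from right to left. Every tuple met satisfies $t<s(\bar z)$, since its indices and its position relative to $\bar z$ are unchanged. Thus (B) follows from the case of one coordinate.

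Now colour each increasing $r$-tuple $(\xi_1,\ldots,\xi_r)$ from $I$ by the following finite table. For each $(m_1,\ldots,m_r)$ with sum at most $r$, it records the open type of the tuples having $m_i$ elements in $A_{\xi_i}$ for each $i$. There is a homogeneous set $I'\subseteq I$ of type $\om$ if $\lambda=\om$, by Ramsey's theorem, and of type $\om_1$ if $\lambda>\beth_\om$, by the Erd\H{o}s--Rado theorem. Then $J=\bigcup_{\xi\in I'}A_\xi$ is indiscernible and satisfies (B).

If (M1) fails, then, changing coordinates from right to left, we find that increasing a single coordinate within its class decreases $t$. Every class has type at least $\om\cdot2$, so we can place the other coordinates in such a way that this one can be increased $\om$ times. By indiscernibility we get an infinite decreasing sequence of ordinals. Hence (M1) holds.

If (M2) fails, tuples $\bar u\ll\bar v^0\ll\bar v^1\ll\cdots$ with the offending patterns give an infinite decreasing sequence. Hence (M2) holds.

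Let $\lambda>\beth_\om$, and let $\bar x,\bar y$ be as in (M3). Replace the groups of equivalent coordinates of $\bar x$ by those of $\bar y$, from right to left. The pattern is preserved at each step. A replacement inside one class does not decrease $t$, by (M1). Any other replacement moves one group to a later class without passing another group. There are at least $\om\cdot2$ classes, so such a move can be repeated $\om$ times once the other groups are suitably placed. It therefore cannot decrease $t$. Hence (M3) holds.

The submodel generated by $r$ elements from each of $r$ classes of $J$ is a suitable template. \ep

\noindent{\bf Proof of Theorem \ref{sing}.} By Lemmas \ref{suff} and \ref{nec}, $\vp\in\LT(\kappa)$ if and only if $\vp$ has a suitable template. A template is generated by $r^2$ elements in at most $n_\vp$ steps, so its size has a computable bound. One can list all templates and test the conditions. The test depends only on which of the two cases holds. \ep

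The remaining decidable case is due to Ressayre \cite{ress,fr}; see also \cite{ft}. We recall the argument in the present notation.

\begin{Pro}\label{mahlo}
If $\kappa$ is $\om$-Mahlo, then $\LT(\kappa)$ is decidable.
\end{Pro}

\proo We use indiscernible sets with a single class, and the condition
\begin{enumerate}
\item[(R)] If the coordinates of $\bar u$ are at most $\max\bar z$, those of $\bar v,\bar w$ are greater than $\max\bar z$, and $t(\bar u,\bar v)<s(\bar z)$, then $t(\bar u,\bar v)=t(\bar u,\bar w)$.
\end{enumerate}
It suffices to show that $\vp$ has a $\kappa$-model if and only if it has a model generated by $r$ such indiscernibles satisfying (M1) and (R). Given the latter, its stretching along $\kappa$ is well ordered by (M1), and each element has fewer than $\kappa$ predecessors by (R).

For the converse we use the following partition property of $\om$-Mahlo cardinals \cite{sch,hks}. Let $\gamma<\kappa$ and, for each $\nu<\kappa$, let $c_\nu$ colour the increasing $r$-tuples from $\kappa$ with fewer than $\kappa$ colours. Then there is a set $J$ of type $\gamma$ such that $J\setminus(\nu+1)$ is $c_\nu$-homogeneous for every $\nu\in J$.

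In a model with ordered universe $\kappa$, choose $\nu^*<\kappa$ above the closure of $\nu+1$. Let $c_\nu$ give the open type of a tuple over the parameters below $\nu^*$. Take $\gamma=\om\cdot2$ and delete the first element of the resulting set $J$. What remains is indiscernible, and it satisfies (M1) as in Lemma \ref{nec}. It satisfies (R) because, for $\nu=\max\bar z$, both $\bar u$ and $t(\bar u,\bar v)$ lie below $\nu^*$. Any $r$ of its elements generate the required model. \ep

We can now classify the cardinals.

\begin{The}\label{gch}
Assume GCH, and let $\kappa$ be an infinite cardinal. Then $\LT(\kappa)$ is decidable if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\cf(\kappa)=\om$;
\item[(b)] $\kappa$ is singular and $\cf(\kappa)>\om_\om$;
\item[(c)] $\kappa$ is $\om$-Mahlo.
\end{enumerate}
In all other cases $\LT(\kappa)$ is $\Sigma^1_1$-hard.
\end{The}

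\proo Under GCH, singular cardinals are strong limits, $\beth_\om=\om_\om$, and weakly $\om$-Mahlo cardinals are $\om$-Mahlo. Decidability follows from \cite{ress,fr} for $\kappa=\om$, and from Theorem \ref{sing} and Proposition \ref{mahlo} in the other listed cases. Any remaining cardinal either has cofinality $\om_n$ for some integer $n\ge1$, or is regular, uncountable and not weakly $\om$-Mahlo. Theorem \ref{main} applies to it. \ep

\begin{Rem}{\rm
Under GCH, the local theories of $\om_\om$ and of $\om_{\om_{\om+1}}$ are decidable, while those of $\om_{\om+1}$ and of $\om_{\om_1}$ are not. So the reduction of $\LT(\cf(\alpha))$ to $\LT(\alpha)$, proved in \cite{decloc} for cofinality $\om_n$, does not extend to all cofinalities.

Ressayre's question is not settled here for the ordinals above $\om_\om$ which are not cardinals, apart from those of cofinality $\om_n$ with $1\le n<\om$. When GCH fails, some cardinals may also escape both Theorem \ref{main} and the results of this section.}
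\end{Rem}

\end{document}
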